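\documentclass[a4paper,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Irr}{\operatorname{Irr}}

\title{Character towers and Sylow restrictions in $p$-solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Let $\chi$ be an irreducible character of a $p$-solvable group with Sylow $p$-subgroup $P$. Rossi and Sambale used the theory of $\pi$-special characters to write $\chi_P$ as a sum of characters induced from subgroups of index $\chi(1)_p$. We give a short direct proof based on textbook Clifford theory: a module affording $\chi$ splits along a subnormal series into pieces that $P$ permutes in orbits of length at least $\chi(1)_p$. The argument also applies to supersolvable subgroups and recovers a theorem of Wilde.
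\end{abstract}

\section{Introduction}

Let $G$ be a finite group with a Sylow $p$-subgroup $P$, and let $\chi\in\Irr(G)$. The $p$-part $\chi(1)_p$ of the degree has a strong influence on the restriction $\chi_P$. In the extreme case $\chi(1)_p=|P|$, Brauer and Nesbitt~\cite{BN} showed that $\chi_P$ is induced from the trivial subgroup. Assuming only that $p$ divides $\chi(1)$, Giannelli and Navarro~\cite{GN} conjectured that $\chi_P$ has either no linear constituent or at least $p$ distinct ones, and they confirmed this for $p$-solvable groups. An analog for defect groups was proposed by Giannelli and Sambale~\cite{GS}. For $p$-solvable groups, all three statements are consequences of the following theorem and its corollary, both due to Rossi and Sambale~\cite[Theorem~1 and Corollary~2]{RS}.

\begin{Thm}\label{main}
Suppose that $G$ is a finite $p$-solvable group, $P$ is a Sylow $p$-subgroup of $G$ and $\chi\in\Irr(G)$. Then $\chi_P$ can be written as a sum of characters, each induced from a subgroup of index $\chi(1)_p$ in $P$.
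\end{Thm}

\begin{Cor}\label{cormain}
Suppose that $G$ is a finite $p$-solvable group, $\chi\in\Irr(G)$, and $P\le G$ is any $p$-subgroup with $|G:P|_p\le\chi(1)_p$. Then $\chi_P$ can be written as a sum of characters, each induced from a subgroup $R\le P$ with $|G:R|_p=\chi(1)_p$.
\end{Cor}

Some hypothesis on $G$ is needed, since Theorem~\ref{main} fails for $\PSU(5,2)$ and $p=2$ (see~\cite{RS}).

The proof in \cite{RS} is by induction on $|G|$. Two applications of the Mackey formula reduce it to primitive characters. That case is settled by combining three theorems: Isaacs' factorization of a primitive character into a $p$-special and a $p'$-special character, Gajendragadkar's theorem that $p$-special characters restrict irreducibly to $P$ (see \cite[Theorems~40.8 and 40.11]{Huppert}), and the monomiality of $p$-groups. Recently, Zhou and Liu~\cite[Lemma~3.2]{ZL} followed the same route to obtain a variant that also controls character values.

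The purpose of this note is to prove Theorem~\ref{main} with none of these tools. We break up a module affording $\chi$ into homogeneous components along a $P$-invariant subnormal series. The pieces are labeled by towers of characters, and $P$ permutes them. At each step of the series, the degree in a tower and the stabilizer $Q$ of that tower cannot both grow. Hence $\chi(1)|Q|$ divides $|G|$, and the theorem follows. Corollary~\ref{cormain} is obtained at the same time.

Splitting a module along a chain of subgroups is the familiar Gelfand--Tsetlin construction (see \cite{OV}, and \cite{Pradhan} for solvable groups). Character towers appear in Loukaki's work~\cite{Loukaki}, and they are close to the self-stabilizing chains of Lewis~\cite{Lewis} (see also \cite{CJ}). Isaacs~\cite{IsaacsCarter} has studied characters along series that are invariant under a Carter subgroup. The final step of our proof, in which a subgroup is enlarged to reach the exact index, is taken from \cite{RS}. What we add is the estimate for the stabilizer of a tower, which we have not seen used for this purpose.

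The same estimate works for a larger class of subgroups.

\begin{Thm}\label{super}
Let $H$ be a supersolvable subgroup of a finite group $G$, and let $\chi\in\Irr(G)$. Then $\chi_H$ is a sum of characters induced from subgroups $Q\le H$ such that $|Q|_p$ divides $|G|/\chi(1)$ for every prime $p$ for which $G$ is $p$-solvable.
\end{Thm}

For cyclic $H$ this recovers a result of Wilde~\cite[Section~4]{Wilde} on zeros of characters.

Section~\ref{secproofs} contains the complete proofs of Theorem~\ref{main} and Corollary~\ref{cormain}. Theorem~\ref{super} is not needed for them and is treated in Section~\ref{secsuper}.

\section{Proofs}\label{secproofs}

We use the notation of Isaacs' book~\cite{Isaacs} and work with right modules. If $V$ is a $\CC G$-module, $N\le G$ and $\theta\in\Irr(N)$, then $V(\theta)$ denotes the $\theta$-homogeneous component of $V_N$, that is, the sum of all $\CC N$-submodules affording $\theta$. If $x\in G$ normalizes $N$, then $V(\theta)x=V(\theta^x)$. Recall also that if a group permutes the summands of a direct decomposition of a module, then the sum over each orbit is induced from the stabilizer of one of its members.

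Beyond this we need only the following standard facts, which hold in all finite groups. The first is also a prerequisite for the theory of special characters.

\begin{Lem}\label{clifford}
Let $K\unlhd L$, and let $\theta\in\Irr(L)$ lie over $\phi\in\Irr(K)$.
\begin{enumerate}[(a)]
\item The quotient $\theta(1)/\phi(1)$ is an integer dividing $|L:K|$.
\item If $|L:K|$ is a prime and $\phi$ is $L$-invariant, then $\theta(1)=\phi(1)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (a) is \cite[Corollary~11.29]{Isaacs}. In (b) we have $\theta_K=e\phi$, and Frobenius reciprocity gives $e\theta(1)\le\phi^L(1)$. Thus $e^2\le|L:K|$, and (a) forces $e=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
There is a series
\[1=N_0\unlhd N_1\unlhd\dots\unlhd N_n=G\]
of subgroups normalized by $P$ in which every index $|N_i:N_{i-1}|$ is equal to $p$ or prime to $p$. To get one, take a chief series of $G$ and refine each factor $L/K$ of $p$-power order, using a chief series of the $p$-group $LP/K$ through $L/K$. A \emph{tower} is a sequence $t=(\theta_0,\dots,\theta_n)$ of characters $\theta_i\in\Irr(N_i)$ such that $\theta_n=\chi$ and each $\theta_i$ lies over $\theta_{i-1}$. The group $P$ acts on the towers by conjugation.

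Let $V$ be a module affording $\chi$. Split $V$ into its homogeneous components for $N_{n-1}$, split each of these into its homogeneous components for $N_{n-2}$, and so on. The result is
\[V=\bigoplus_tV_t,\qquad V_t=V(\theta_0)\cap\dots\cap V(\theta_n)\ne0,\]
where $t$ runs through the towers. Since $V_tx=V_{t^x}$ for $x\in P$, we obtain
\begin{equation}\label{orbits}
\chi_P=\sum_t(\lambda_t)^P,
\end{equation}
where now $t$ runs through representatives of the $P$-orbits, and $\lambda_t$ is the character of the stabilizer $P_t$ afforded by $V_t$.

Fix a tower $t=(\theta_0,\dots,\theta_n)$, and put $Q=P_t$ and $Q_i=Q\cap N_i$. Both of the numbers
\[a_i=\theta_i(1)/\theta_{i-1}(1),\qquad b_i=|Q_i:Q_{i-1}|=|Q_iN_{i-1}:N_{i-1}|\]
divide $|N_i:N_{i-1}|$, the first by Lemma~\ref{clifford}(a). Moreover, one of them is $1$. Indeed, if $b_i>1$, then $|N_i:N_{i-1}|=p$ because $Q$ is a $p$-group. So $N_i=Q_iN_{i-1}$ fixes $\theta_{i-1}$, and $a_i=1$ by Lemma~\ref{clifford}(b). Hence $a_ib_i$ divides $|N_i:N_{i-1}|$ for every $i$, and the product over all $i$ shows that
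\begin{equation}\label{divides}
\chi(1)|Q|\ \text{ divides }\ |G|.
\end{equation}
Therefore $|P:Q|\ge\chi(1)_p$. As $P$ is a $p$-group, there is a subgroup $R$ with $Q\le R\le P$ and $|P:R|=\chi(1)_p$. The term $(\lambda_t)^P=((\lambda_t)^R)^P$ of \eqref{orbits} is induced from $R$, as required.
\end{proof}

Primitive characters need no separate treatment, because the $N_i$ do not have to be normal in $G$. For example, let $\chi$ be a faithful character of degree $2$ of $G=\GL(2,3)$, and let $p=2$. Along the series $1<C_2<C_4<Q_8<\SL(2,3)<G$, where $C_4\unlhd P$, there are just two towers. They differ in the faithful character chosen for $C_4$. The group $P$ interchanges them, and $\chi_P$ is induced from their stabilizer $C_8$.

\begin{proof}[Proof of Corollary~\ref{cormain}]
The derivation of \eqref{orbits} and \eqref{divides} is valid for every $p$-subgroup $P$. Thus each stabilizer $Q$ satisfies $|Q|\le|G|_p/\chi(1)_p\le|P|$, where the second inequality is the hypothesis. Now choose $Q\le R\le P$ with $|R|=|G|_p/\chi(1)_p$ and induce through $R$.
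\end{proof}

\section{Supersolvable subgroups}\label{secsuper}

Only the choice of the series has to be adapted.

\begin{proof}[Proof of Theorem~\ref{super}]
Let $1=N_0\lhd N_1\lhd\dots\lhd N_n=G$ be a strictly increasing subnormal series, normalized by $H$, with $n$ as large as possible. As in \eqref{orbits}, $\chi_H$ is a sum of characters induced from stabilizers $Q\le H$ of towers. Fix a tower and define $Q_i$, $a_i$ and $b_i$ as before. Again $a_i$ and $b_i$ divide $|N_i:N_{i-1}|$. Let $p$ be a prime such that $G$ is $p$-solvable. It suffices to show that $a_i=1$ whenever $p$ divides $b_i$. For then $(a_ib_i)_p$ divides $|N_i:N_{i-1}|$ for all $i$, and so $\chi(1)_p|Q|_p$ divides $|G|$.

Suppose that $p$ divides $b_i$. By the maximality of $n$, the group $X=N_i/N_{i-1}$ has no $H$-invariant normal subgroups other than $1$ and $X$. Being characteristically simple, $p$-solvable and of order divisible by $p$, it is an elementary abelian $p$-group. Its $H$-invariant subgroup $(H\cap N_i)N_{i-1}/N_{i-1}$ is non-trivial since $b_i>1$, and hence equals $X$. So $X$ is $H$-isomorphic to $(H\cap N_i)/(H\cap N_{i-1})$, which must then be a chief factor of $H$. Since $H$ is supersolvable, $|X|=p$. It follows that $N_i=Q_iN_{i-1}$, and $a_i=1$ by Lemma~\ref{clifford}(b).
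\end{proof}

Let $G$ be $p$-solvable, let $\chi(g)\ne0$, and take $H=\langle g\rangle$. Characters induced from proper subgroups of $H$ vanish at $g$, so $Q=H$ must occur in Theorem~\ref{super}. Thus the $p$-part of the order of $g$ divides $|G|/\chi(1)$, which is Wilde's result.

Next, let $H$ be a nilpotent Hall $\pi$-subgroup of a $\pi$-separable group $G$. Then $G$ is $p$-solvable for all $p\in\pi$, and Theorem~\ref{super} provides subgroups $Q$ with $|H:Q|$ divisible by $\chi(1)_\pi$. Since $H$ is nilpotent, they can be enlarged to have index exactly $\chi(1)_\pi$. This is the $\pi$-version of Theorem~\ref{main} noted in \cite[Section~2]{RS}.

Finally, Theorem~\ref{super} does not extend to all solvable $H$: the characters of degree $2$ of $H=G=\SL(2,3)$ are not induced from proper subgroups.

\end{document}
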